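# Exact coupling of random walks from the variance of a sample mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murphy proved that two random walks on a Polish group, started at $e$ and at $x$, admit a successful exact coupling as soon as some convolution power of the step law overlaps its translate by $x$ and is carried by the centralizer of $x$. Their total variation distance is then $O(n^{-1/2})$, and it decays exponentially if $x$ has finite order. We give a short, self-contained proof. The rate $n^{-1/2}$ comes from the variance of a sample mean, and the exponential rate follows from it by one algebraic identity. No estimate for a walk on $\mathbb Z$ or on a cycle is used. The proof gives explicit constants under a weaker commutation hypothesis.

## 1. The theorem

Let $G$ be a Polish group with identity $e$, let $\mu$ be a Borel probability measure on $G$, and fix $x\in G$. The random walk started at $y$ is $(yX_1\cdots X_n)_{n\ge0}$, where the $X_i$ are independent with law $\mu$.

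A *successful exact coupling* is a triple $(S,S',T)$ on one probability space such that $S$ and $S'$ are random walks started at $e$ and $x$, the random time $T$ is almost surely finite, and $S_n=S'_n$ for all $n\ge T$.

We write convolution as multiplication, and abbreviate $\delta_x*\alpha$ and $\alpha*\delta_x$ to $x\alpha$ and $\alpha x$. The total variation norm is $\|\alpha\|=\sup_{|h|\le1}\int h\,d\alpha$, the supremum being over Borel functions. It satisfies $\|\alpha\beta\|\le\|\alpha\|\|\beta\|$ and $\|x\alpha\|=\|\alpha\|$. The largest measure below both $\alpha$ and $\beta$ is $\alpha\wedge\beta$. Put
$$
\Delta_n=\|\mu^n-x\mu^n\|,\qquad p_n=(\mu^n\wedge x^{-1}\mu^n)(G)=1-\tfrac12\Delta_n .
$$
Thus $\Delta_n$ is the distance between the laws of the two walks at time $n$. It is at most $2$. It is nonincreasing in $n$, because $\mu^{n+1}-x\mu^{n+1}=(\mu^n-x\mu^n)\mu$.

**Theorem.** *If a successful exact coupling exists, then $p_n>0$ for some $n\ge1$.*

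*Conversely, suppose that for some $m\ge1$ we have $p:=p_m>0$ and*
$$
x\mu^m=\mu^m x. \tag{C}
$$
*Then the following hold.*

*(a) For all $k,n\ge1$,*
$$
\Delta_{km}\le 2\sqrt{\frac{1-p}{pk}}\qquad\text{and}\qquad \Delta_n\le\sqrt{\frac{8m}{pn}} .
$$

*(b) If $x$ has finite order $d$, and $K=\lceil 4d^2/p\rceil$, then $\Delta_n\le 4\cdot2^{-n/(Km)}$ for all $n\ge1$.*

*(c) There is a successful exact coupling with $\mathbf P(T=m)=p>0$ and $\mathbf P(T>n)=\Delta_n/2$ for all $n\ge m$.*

This contains every assertion of the Main Theorem of Murphy [8, Section 3], with $m$ in place of his $n_0$. He assumes that $x$ commutes with every element of a set of full $\mu^m$-measure. In other words, $xY=Yx$ almost surely when $Y$ has law $\mu^m$. Condition (C) asks only that $xY$ and $Yx$ have the same law.

## 2. Earlier proofs, and what is new

Murphy's theorem answered a question of Thorisson [14]. The study of $\Delta_n$ on the line goes back at least to Stam [12], and the dichotomy "$\Delta_n=2$ for all $n$, or $\Delta_n\to0$" is a zero–two law in the sense of Ornstein and Sucheston [9]. There are two standard routes to such results.

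**The Mineka coupling** [7, 5]. One constructs a joint law for the steps under which the discrepancy between the walks is a lazy simple random walk on the cyclic group $\langle x\rangle$, and then estimates its hitting time. Schilling and Wang [11, Section 3] do this on $\mathbb R^d$ with the reflection principle and a central limit estimate. On $\mathbb Z$, with $x=m=1$, Mattner and Roos [6, Corollary 1.6] obtain $\Delta_k\le\sqrt{8/\pi}\,(1/4+kp)^{-1/2}$, which is better than (a) for small $p$.

Murphy's proof is of this type. He localizes the overlap so that it is disjoint from its translate, splits the blocks of $m$ steps, and couples them. He then fills in the individual steps and joins the walks when they meet. For the rates he quotes a hitting-time bound on $\mathbb Z$ and a separate convergence result on $\mathbb Z/d\mathbb Z$.

**The binomial method**, familiar from proofs of zero–two laws (see Foguel [1, 2]). One writes $\mu^m=\frac12(\delta_e+\delta_x)\xi+\eta$ with $\xi,\eta\ge0$ and expands the $k$th power. The distance between a binomial law and its shift is expressed by the central binomial coefficient. That coefficient is estimated, and the estimate is averaged over the random number of factors $\frac12(\delta_e+\delta_x)$. The coupling has to be supplied afterwards.

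Both routes extract an auxiliary walk on $\langle x\rangle$ and import the rate $n^{-1/2}$ from an estimate for that walk.

**What is new** is a proof with no auxiliary walk. It rests on two observations.

1. Biasing one randomly chosen factor of a long product hardly changes the law of the product. The overlap provides two biases whose results are exact translates of each other by $x$. This gives (a) from one variance computation.
2. Part (b) is a formal consequence of (a), so the finite-order case needs no further probabilistic argument.

Compared with [8], we also obtain the weaker hypothesis (C), constants that depend only on $m,p,d$, and the largest possible value of $\mathbf P(T=m)$.

**What is borrowed.** Bounding a shift distance by the standard deviations of two weights is a known device. F.-Y. Wang [15, Section 3] uses it with the Mecke formula, for jump processes whose Lévy measure has an absolutely continuous part. Röllin and Ross [10, Theorem 3.6] use it for integer-valued functions of an exchangeable pair. Here the overlap itself supplies the weights, with no Poisson structure, reference measure or exchangeable pair. The proof of (b) adapts the usual submultiplicativity argument for mixing times.

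The passage from $\Delta_n\to0$ to a coupling is the general maximal coupling theorem of Griffeath [4] and Goldstein [3]; see also [13]. Its qualitative form is quoted as background in [8]. We prove the case we need, so the only nontrivial results assumed in Section 3 are the Radon–Nikodym theorem and the existence of conditional distributions on Polish spaces. The resulting coupling need not be Markovian, and the theorem does not require it to be.

## 3. Proof of the theorem

For any successful exact coupling, $\Delta_n\le2\mathbf P(S_n\ne S_n')\le2\mathbf P(T>n)\to0$. Hence $p_n\to1$, which proves the first assertion.

For the converse, put $\nu=\mu^m$.

### Proof of (a)

Fix $k\ge1$. For a measure $\alpha$ of mass $p$ with $0\le\alpha\le\nu$, define
$$
A(\alpha)=\frac1k\sum_{i=1}^k\nu^{i-1}\alpha\,\nu^{k-i}.
$$
Let $f=d\alpha/d\nu$, so that $0\le f\le1$. Let $Y_1,\dots,Y_k$ be independent with law $\nu$, and put $M=\frac1k\sum_i f(Y_i)$. Weighting by $f(Y_i)$ replaces the law of the $i$th factor by $\alpha$. So for bounded Borel $h$,
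$$
\int h\,d\big(A(\alpha)-p\nu^k\big)=\mathbf E\big[(M-p)\,h(Y_1\cdots Y_k)\big].
$$
The variables $f(Y_i)$ are independent, with mean $p$ and variance at most $p-p^2$. Therefore
$$
\|A(\alpha)-p\nu^k\|\le\mathbf E|M-p|\le\sqrt{\operatorname{Var}M}\le\sqrt{p(1-p)/k}. \tag{1}
$$

Now let $\xi=\nu\wedge x^{-1}\nu$. Both $\xi$ and $x\xi$ have mass $p$ and lie below $\nu$, so (1) applies to both. By (C), $A(x\xi)=xA(\xi)$. Hence
$$
p\,\|\nu^k-x\nu^k\|\le\|p\nu^k-A(x\xi)\|+\big\|x\big(A(\xi)-p\nu^k\big)\big\|\le2\sqrt{p(1-p)/k}.
$$
This is the first bound. For $n\ge m$, the second follows by monotonicity on taking $k=\lfloor n/m\rfloor\ge n/(2m)$. For $n<m$ it follows from $\Delta_n\le2$. ∎

### Proof of (b)

Let $u=\frac1d\sum_{j=0}^{d-1}\delta_{x^j}$. Then $xu=u$, and $u$ commutes with $\nu$ by (C). So $(\nu^k-x\nu^k)u=0$ for every $k\ge0$, and therefore
$$
\nu^{k+K}-x\nu^{k+K}=(\nu^k-x\nu^k)(\nu^K-u\nu^K). \tag{2}
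$$
The triangle inequality gives $\|\nu^K-x^j\nu^K\|\le j\Delta_{Km}$. Averaging over $j$ and using (a), we get
$$
\|\nu^K-u\nu^K\|\le\frac d2\,\Delta_{Km}\le\frac d{\sqrt{pK}}\le\frac12 .
$$
By (2), $\Delta_{(k+K)m}\le\frac12\Delta_{km}$. Hence $\Delta_n\le2\cdot2^{-\lfloor n/(Km)\rfloor}\le4\cdot2^{-n/(Km)}$. ∎

### Proof of (c)

At each time $n\ge m$ we pair as many of the remaining paths as can be made to agree from time $n$ on. We use only the fact that $\Delta_n\to0$.

Let $P$ and $Q$ be the laws of the two walks on the Polish space $E=G^{\{0,1,\dots\}}$. Let $\sigma_n(s)=(s_n,s_{n+1},\dots)$, and write $\sigma_nP$ for the image measure. From time $n$ on, either walk is its position at time $n$ multiplied by an independent walk started at $e$. That position is also the first coordinate of $\sigma_n(s)$. Consequently
$$
\|\sigma_nP-\sigma_nQ\|=\Delta_n. \tag{3}
$$

Start with $P_m=P$ and $Q_m=Q$. Given $P_n$ and $Q_n$, put
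$$
\lambda_n=\sigma_nP_n\wedge\sigma_nQ_n,\qquad
\pi_n=\int P_n(\,\cdot\mid\sigma_n=z)\otimes Q_n(\,\cdot\mid\sigma_n=z)\;\lambda_n(dz),
$$
with $\pi_n=0$ if $\lambda_n=0$. The measure $\pi_n$ is carried by pairs of paths that agree from time $n$ on. Its marginals lie below $P_n$ and $Q_n$, and both have image $\lambda_n$ under $\sigma_n$. Subtract these marginals from $P_n$ and $Q_n$ to define $P_{n+1}$ and $Q_{n+1}$.

The two remainders have the same mass $r_n=1-\sum_{j=m}^n\|\pi_j\|$. Their images under $\sigma_n$ are mutually singular, since the common part $\lambda_n$ has been removed. Thus
$$
2r_n=\|\sigma_nP_{n+1}-\sigma_nQ_{n+1}\|=\|\sigma_nP-\sigma_nQ\|=\Delta_n .
$$
The middle equality holds because every pair removed so far agrees from time $n$ on. The last is (3).

By (a), $r_n\to0$. So $\sum_{n\ge m}\pi_n\otimes\delta_n$ is a probability measure whose first two marginals are $P$ and $Q$. A triple $(S,S',T)$ with this law is a successful exact coupling. It satisfies $\mathbf P(T>n)=r_n=\Delta_n/2$ for $n\ge m$, and $\mathbf P(T=m)=1-r_m=p$. ∎

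This completes the proof of the theorem.

**Remark.** Take $G=\mathbb Z$, $\mu=\frac12(\delta_0+\delta_1)$ and $x=m=1$. Then $p=\frac12$ and
$$
\Delta_k=2^{1-k}\binom{k}{\lfloor k/2\rfloor}\sim\sqrt{\frac{8}{\pi k}},
$$
while (a) gives $\Delta_k\le2/\sqrt k$. So the order in (a) is sharp, and the constant $2$ cannot be lowered below $\sqrt{8/\pi}\approx1.6$. The example also shows that the central binomial estimate, an input to the binomial method, is a special case of (a).

## 4. The set of starting points that can be coupled

The summary theorem in the introduction of [8] also describes the set $G_s$ of those $x$ for which a successful exact coupling exists. For completeness we derive those statements too. We now write $\Delta_n(x)$ and $p_n(x)$ to show the dependence on $x$.

**Corollary.**

1. *In every Polish group, $G_s$ is a Borel subgroup.*
2. *If $\mu$ is invariant under conjugation, in particular if $G$ is Abelian, then $G_s=\{x:p_n(x)>0\text{ for some }n\ge1\}$, and this is an $F_\sigma$ set.*
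3. *If $G$ is Abelian and $\mu$ is purely atomic with set of atoms $D$, then $G_s$ is the subgroup generated by $D-D$.*
4. *Let $G$ be Abelian and locally compact, with Haar measure $\lambda$. If $G_s=G$, then $\mu$ is spread out, meaning that some $\mu^n$ with $n\ge1$ is not singular with respect to $\lambda$. The converse holds if $G$ is connected.*

The measurability in part 1 was left open in [8, Section 5] for non-Abelian groups.

*Proof.* (1) The inequality $\Delta_n\le2\mathbf P(T>n)$ and the proof of (c) show that $G_s=\{x:\Delta_n(x)\to0\}$. This set contains $e$. It is a subgroup because
$$
\Delta_n(x^{-1}y)=\|x\mu^n-y\mu^n\|\le\Delta_n(x)+\Delta_n(y).
$$
On a metric space the total variation norm can be computed with continuous test functions, so
$$
\Delta_n(x)=\sup_{h\text{ continuous},\ |h|\le1}\int\big(h(y)-h(xy)\big)\,\mu^n(dy).
$$
Each integral is continuous in $x$ by dominated convergence. Hence the sets $\{\Delta_n\le t\}$ are closed, and $G_s=\bigcap_{j\ge1}\bigcup_{n\ge1}\{\Delta_n\le1/j\}$ is Borel.

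(2) Condition (C) holds for all $x$ and $m$, so the theorem gives the stated description. It also gives $G_s=\bigcup_{n\ge1}\{\Delta_n\le1\}$, a countable union of closed sets.

(3) The measure $\mu^n$ is purely atomic, and its atoms form the $n$-fold sumset $nD$. So $p_n(x)>0$ exactly when $x\in nD-nD=n(D-D)$. The union of these sets is the subgroup generated by $D-D$.

(4) If $\mu$ is not spread out, a single $\lambda$-null Borel set $N$ carries all the $\mu^n$ with $n\ge1$. By Fubini's theorem,
$$
\int(x\mu^n)(N)\,\lambda(dx)=\int\lambda(Ny^{-1})\,\mu^n(dy)=0 .
$$
So for $\lambda$-almost every $x$ we have $p_n(x)=0$ for all $n\ge1$. Hence $G_s\ne G$.

If $\mu$ is spread out, then $\mu^n\ge\alpha$ for some $n\ge1$ and some nonzero positive measure $\alpha\ll\lambda$. Translation is continuous in $L^1(\lambda)$, so
$$
\Delta_n(x)\le2(1-\|\alpha\|)+\|\alpha-x\alpha\|<2
$$
for all $x$ near $e$. By (1) and (2), $G_s$ is an open subgroup. It is therefore also closed, and it equals $G$ if $G$ is connected. ∎
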